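\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:}\ }{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\tW}{\widetilde{W}}
\allowdisplaybreaks

\begin{document}

\title{The Capacity of Private Linear Computation\\ from Colluding Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study private linear computation from $N$ databases that store the same $M$ messages over $\F_q$. A user wants $P$ linear combinations of the messages, and no $T$ colluding databases may learn anything about the coefficients. For $P=1$, we show that the information-theoretic capacity is $C=\left(1+\frac{T}{N}+\cdots+\frac{T^{M-1}}{N^{M-1}}\right)^{-1}$ over every field. This settles the colluding case left open by Sun and Jafar. For general $P$, we achieve the rate $R^*=P/(P+\lambda+\lambda^2+\cdots+\lambda^{M-P})$, where $\lambda=\frac{PT}{PT+N-T}$. When all linear combinations may be requested, we prove that $R^*$ is the capacity of linear schemes as $q\to\infty$, with an explicit error term of order $1/q$. Over any field, no scheme, linear or not, exceeds $\frac54R^*$. Thus, computing one combination privately costs the same as retrieving one message, while for linear schemes, computing several can cost strictly more than retrieving several. All results extend to arbitrary collusion patterns.
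\end{abstract}

\section{Introduction}

In private information retrieval (PIR), introduced in \cite{Chor}, a user downloads one of $M$ messages from $N$ databases and hides which one it wants. For long messages, efficiency is measured by the number of desired symbols per downloaded symbol, and the best possible value is called the capacity. The capacity has the form $(1+\rho+\cdots+\rho^{M-1})^{-1}$ in several basic models: $\rho=\frac1N$ for replicated databases \cite{SJ-PIR}, $\rho=\frac TN$ if any $T$ of them may collude \cite{SJ-TPIR}, and $\rho=\frac KN$ for non-colluding $(N,K)$ MDS-coded databases \cite{BU}. Reference \cite{YLK} treats arbitrary collusion patterns, and \cite{BU-multi} treats the retrieval of several messages.

A user is often interested in a function of the data, such as a weighted sum, and it is the weights that are sensitive. This is the private computation problem of \cite{SJ-PC,MM}, in which the user picks one of $\mu$ candidate linear combinations. Sun and Jafar \cite{SJ-PC} prove that, without collusion, its capacity equals the PIR capacity, using messages of length $N^\mu$. They list colluding databases among the open generalizations. Reference \cite{Obead} solves the coded case, again without collusion. With collusion, \cite{Karpuk} achieves the rate $1-\frac TN$, which is optimal as $M\to\infty$. Later work considers the asymptotic capacity with secure storage \cite{JiaJia} and the tradeoff with computation cost \cite{Zhu}. One can also apply \cite{SJ-TPIR} to the $\mu$ candidates as if they were independent, but that rate falls to $1-\frac TN$ as $\mu$ grows. To our knowledge, the capacity for finite $M$ has remained open. The case of $P\geq2$ combinations is open even without collusion. It is formulated in \cite{Gholami}, which gives an achievable scheme and determines the capacity within a factor of $2$.

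In this paper, we determine the capacity for $P=1$, for every $M$, every field and every collusion pattern. For $P\geq2$, we determine the large-field capacity of linear schemes when all combinations may be requested. Our rate improves on that of the scheme proposed in \cite{Gholami}, and it reduces the gap for unrestricted schemes from $2$ to $\frac54$. We do not determine the exact capacity of nonlinear schemes for $P\geq2$.

The scheme is built on the key idea of Banawan and Ulukus \cite{BU}. They download MDS-coded projections of an \emph{aligned sum} of undesired messages, decode the sum without decoding its terms, and cancel it from other answers. In \cite{BU} the projections come from the storage code. Here the user creates them, and hides them with a random invertible matrix as in \cite{SJ-TPIR}. The obstacle is that the queries must look the same for every choice of basis of the message space, and not merely for every ordering of the messages. We overcome it by making each query an alternating multilinear map. In coordinates, this gives signed sums that are close relatives of the index and sign assignments of \cite{SJ-PC,Gholami}, but they do not involve the candidate list. Exterior algebra has also been used for regenerating codes \cite{DLW}. For $P\geq2$, the aligned sums and the desired symbols are decoded jointly, and we prove that this is possible by using a theorem on non-commutative rank \cite{IQS}. The converse for linear schemes is an induction on the amount of interference, as in \cite{SJ-PIR,BU}. Its induction step is new: it perturbs the demand along a line and counts the rank drops of a matrix pencil.

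\section{System Model}

We write $[n]=\{1,\cdots,n\}$ and measure entropy in $q$-ary units. Each of $N$ databases stores the messages $W_1,\cdots,W_M$, which are independent and uniform on $\F_q^L$. For $c\in\F_q^M$, let
\begin{align}
W(c)=c_1W_1+\cdots+c_MW_M
\end{align}
A public list $\cf\subseteq\F_q^M$, which spans $\F_q^M$, specifies the candidate combinations. The list is \emph{full} if $\cf=\F_q^M$. A demand is a tuple $\theta=(\theta_1,\cdots,\theta_P)$ of linearly independent members of $\cf$.

The user sends a query $Q_n^{[\theta]}$ to the $n$th database. The queries are jointly independent of the messages. The answer $A_n^{[\theta]}$ is a deterministic function of $Q_n^{[\theta]}$ and the messages. It is a string over $\F_q$ whose length is determined by the query. The reliability constraint is
\begin{align}\label{reliability}
H\big(W(\theta_1),\cdots,W(\theta_P)\,|\,A_{1:N}^{[\theta]},Q_{1:N}^{[\theta]}\big)=0
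\end{align}
A collusion pattern is a family of \emph{colluding sets} $\ct\subseteq[N]$ whose union is $[N]$. The privacy constraint is
\begin{align}\label{privacy}
Q_\ct^{[\theta]}\sim Q_\ct^{[\theta']}\quad\text{for all colluding sets $\ct$ and all demands $\theta,\theta'$}
\end{align}
where $\sim$ denotes equality in distribution. As in \cite{YLK}, the pattern enters only through the common value of two dual linear programs,
\begin{align}\label{sigma}
\sigma=\max_{y\geq0}\Big\{\sum_n y_n:\ \sum_{n\in\ct}y_n\leq1\ \ \forall\ct\Big\}
=\min_{x\geq0}\Big\{\sum_\ct x_\ct:\ \sum_{\ct\ni n}x_\ct\geq1\ \ \forall n\Big\}
\end{align}
We fix rational optimal solutions $y$ and $x$. Note that $\sigma\geq1$. If any $T$ databases may collude, then $\sigma=\frac NT$, and we take $y_n=\frac1T$.

Let $D$ be the expected total length of the answers, which by (\ref{privacy}) does not depend on $\theta$. The rate is $R=PL/D$, and the capacity $C$ is the supremum of $R$ over all $L$ and all schemes. A scheme is \emph{linear} if, for each value of the query, the answer is an $\F_q$-linear function of the messages. The supremum over linear schemes is denoted by $C_{\rm lin}$.

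\section{Main Results}

\begin{theorem}\label{thm1}
For $P=1$, every field, every list and every collusion pattern, the capacity of private linear computation is
\begin{align}
C=\left(1+\frac1\sigma+\cdots+\frac1{\sigma^{M-1}}\right)^{-1}
\end{align}
In particular, if any $T$ databases may collude, then $C=\left(1+\frac TN+\cdots+\frac{T^{M-1}}{N^{M-1}}\right)^{-1}$.
\end{theorem}

\begin{theorem}\label{thm2}
For $1\leq P\leq M$ and any collusion pattern, define
\begin{align}
\lambda=\frac{P}{P+\sigma-1},\qquad \Delta=\sum_{i=1}^{M-P}\lambda^i,\qquad R^*=\frac{P}{P+\Delta}
\end{align}
For every field and every list,
\begin{align}\label{main-a}
R^*\leq C_{\rm lin}\leq C\leq\tfrac54R^*
\end{align}
For the full list and $q>\sigma$,
\begin{align}\label{main-b}
C_{\rm lin}\leq\frac{P}{P+\left(1-\frac\sigma q\right)\Delta}
\end{align}
Hence, for the full list, $C_{\rm lin}\to R^*$ as $q\to\infty$.
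\end{theorem}

The expression in Theorem~\ref{thm1} is the PIR capacity found in \cite{SJ-TPIR,YLK}. Thus, allowing the user to request any linear combination costs nothing under any collusion pattern. The case $T=1$ is the theorem of \cite{SJ-PC}. For $T<N$, the capacity is strictly larger than the rate $1-\frac TN$ of \cite{Karpuk} for every finite $M$. It is achieved with messages of $N^M$ symbols from any extension of $\F_q$ with at least $N^M$ elements, whatever the size of the list.

Theorem~\ref{thm2} shows that, for linear schemes, the equality between computation and retrieval does not extend to several combinations. Let $T=1$, $N\geq2$, $P\geq2$ and $\frac M2\leq P<M$. The capacity of retrieving $P$ messages is $P/(P+\frac{M-P}{N})$, and a linear scheme attains it \cite{BU-multi}. With $r=M-P$ and $z=\frac{N-1}{P}$, Bernoulli's inequality and $r\leq P$ give
\begin{align}
\Delta=\frac{1-(1+z)^{-r}}{z}\geq\frac{r}{1+rz}\geq\frac rN
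\end{align}
The first inequality is strict if $r\geq2$, and the second is strict if $r=1$. Therefore, over large fields, linear computation is strictly more expensive than retrieval. This also shows that (\ref{main-b}) cannot hold for every list.

Finally, for $T=1$, $N\geq2$ and $2\leq P<M$, the rate $R^*$ is at least the rate of the scheme proposed in \cite{Gholami}, and it is strictly larger whenever $|\cf|\geq P+2$. This is verified in Appendix~\ref{appB}.

\section{Achievability Proof}

In this section, we achieve $R^*$ with a linear scheme for the full list, and hence for every list. For $P=1$ we have $\lambda=\frac1\sigma$, so this covers Theorem~\ref{thm1} as well. If $\sigma=1$ or $P=M$, then $R^*=\frac PM$ and it suffices to download everything. We therefore assume $\sigma>1$ and $P<M$, and set
\begin{align}
r=M-P,\qquad z=\frac{\sigma-1}{P},\qquad\text{so that}\quad \sigma=1+Pz,\quad\lambda=\frac1{1+z},\quad\Delta=\frac{1-\lambda^r}{z}
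\end{align}
We work over a finite extension $\K$ of $\F_q$, to be chosen below. Through a fixed $\F_q$-linear identification, each message is a column vector in $\K^\ell$, where $L=\ell\,[\K:\F_q]$. This identification commutes with forming $W(c)$.

\subsection{Achievable Scheme}

Queries are made of \emph{blocks}. A block $\beta$ of order $k\in[M]$ carries an alternating $\F_q$-multilinear map $\varphi_\beta:(\F_q^M)^{k-1}\to\K^{1\times\ell}$. For $k=1$, this is a single row vector. The response to the block is the map
\begin{align}\label{block}
a_\beta(c^1,\cdots,c^k)=\sum_{i=1}^k(-1)^{i-1}\varphi_\beta(c^1,\cdots,c^{i-1},c^{i+1},\cdots,c^k)\,W(c^i)\ \in\K
\end{align}
This map is multilinear. It is also alternating: if $c^i=c^{i'}$ with $i\neq i'$, then terms $i$ and $i'$ cancel and the other terms vanish. An alternating map is specified freely by its values on the increasing tuples of any ordered basis, and the lists of values for two bases are related by an invertible matrix over $\F_q$. The user and the databases communicate in the standard basis, while the user designs and decodes in a basis adapted to its demand.

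The public parameters are as follows. Let $\alpha_k=\alpha_0z^k$ for $0\leq k\leq M+1$, where the positive integer $\alpha_0$ makes all $\alpha_k$ and $y_n\alpha_k$ integers. The $n$th database owns $y_n\alpha_k$ blocks of order $k$, so there are $\sigma\alpha_k$ blocks of order $k$ in total. Blocks of orders $0$ and $M+1$ only simplify the counting; they carry no map and are never sent. For $0\leq j\leq r+1$, define a set of labels and an integer by
\begin{align}
\cl_j&=\{(\beta,I):\ I\subseteq[P],\ \beta\text{ is a block of order }j+|I|\}\\
b_j&=\sum_{i=0}^P\binom Pi\alpha_{j+i}=\alpha_0z^j(1+z)^P
\end{align}
The $n$th database owns $y_nb_j$ labels in $\cl_j$. Hence $|\cl_j|=\sigma b_j$, and by (\ref{sigma}), a colluding set owns at most $b_j$ of these labels. Let $\bG_j$ be a $\sigma b_j\times b_j$ matrix with rows $\bg_j(\beta,I)$ indexed by $\cl_j$. We require $\bG_j$ to be MDS, i.e., any $b_j$ of its rows are linearly independent. These matrices are chosen in Lemma~\ref{lem-decode}. The message length is
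\begin{align}\label{length}
\ell=\sum_{j=0}^r\binom rjb_{j+1}=\alpha_0z(1+z)^M
\end{align}

The scheme has the following steps.
\begin{enumerate}
\item \textit{Basis preparation:} The user extends its demand, by a fixed rule, to a basis $\theta_1,\cdots,\theta_M$ of $\F_q^M$, and sets $\tW_m=W(\theta_m)$. The desired vectors are $\tW_1,\cdots,\tW_P$. For $S\subseteq[M]$, let $\theta_S$ be the increasing tuple of basis vectors indexed by $S$. From now on, $I$ denotes a subset of $[P]$, and $J$ a subset of $\{P+1,\cdots,M\}$.

\item \textit{Symbol preparation:} The user privately draws a uniform invertible matrix $\bX\in\K^{\ell\times\ell}$. It partitions the rows, in a fixed way, into submatrices $\bX_J$, one for each $J$, where $\bX_J$ has $b_{|J|+1}$ rows. This is possible by (\ref{length}).

\item \textit{Query generation:} For each block $\beta$ of order $k\in[M]$, the user defines $\varphi_\beta$ by
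\begin{align}\label{query}
\varphi_\beta(\theta_{I\cup J})=\bg_{|J|+1}(\beta,I)\,\bX_J,\qquad |I|+|J|=k-1
\end{align}
It sends the values of $\varphi_\beta$ on the standard basis to the owner of $\beta$.

\item \textit{Answer compression:} The $n$th database evaluates (\ref{block}) on the standard basis for each of its blocks. It multiplies the resulting column vector by a public matrix $\Gamma_n$ and returns the product. Lemma~\ref{lem-compress} chooses these matrices so that the user recovers every $a_\beta$.

\item \textit{Aligning the interference:} For $m\in S$, let $\epsilon(m,S)=(-1)^{|\{m'\in S:\,m'<m\}|}$. Define the aligned sums
\begin{align}
U_J=\sum_{m\in J}\epsilon(m,J)\,\bX_{J\setminus\{m\}}\tW_m\ \in\K^{b_{|J|}}
\end{align}
with $U_\emptyset=0$. Substituting (\ref{query}) in (\ref{block}) gives, for $|J|=j$ and $(\beta,I)\in\cl_j$,
\begin{align}\label{aligned}
a_\beta(\theta_{I\cup J})=(-1)^{|I|}\bg_j(\beta,I)\,U_J+\sum_{p\in I}\epsilon(p,I)\,\bg_{j+1}(\beta,I\setminus\{p\})\,\bX_J\tW_p
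\end{align}
For a block of order $0$ we set $a_\beta=0$, so that (\ref{aligned}) still holds. Thus, at every database, the undesired vectors appear only through MDS-coded projections of the same sums $U_J$.

\item \textit{Decoding the interference and the desired symbols:} For each $J$, with $j=|J|$, (\ref{aligned}) consists of $\sigma b_j$ equations in the $b_j+Pb_{j+1}=\sigma b_j$ entries of $U_J,\bX_J\tW_1,\cdots,\bX_J\tW_P$. By Lemma~\ref{lem-decode}, this system is invertible. Solving it for all $J$ gives $\bX\tW_p$, and therefore $\tW_p$, for every $p\in[P]$.
\end{enumerate}

\subsection{Privacy}

\begin{lemma}[Privacy]\label{lem-privacy}
The queries satisfy (\ref{privacy}).
\end{lemma}
\begin{Proof}
Fix a colluding set $\ct$, and stack the row vectors (\ref{query}) of all blocks sent to $\ct$. The number $h$ of rows does not depend on $\theta$. For a fixed $J$, these rows use distinct labels of $\cl_{|J|+1}$ owned by $\ct$. There are at most $b_{|J|+1}$ such labels, so the corresponding rows of $\bG_{|J|+1}$ are linearly independent. Different sets $J$ use disjoint rows of $\bX$. Hence, the stack equals $\mathbf{F}\bX$ for a deterministic matrix $\mathbf{F}$ of rank $h$, and it is uniform over all $h\times\ell$ matrices of rank $h$. The queries $Q_\ct^{[\theta]}$ list the same maps in the standard basis. They are obtained by multiplying the stack on the left by an invertible matrix determined by $\theta$. This preserves the uniform distribution, so the distribution of $Q_\ct^{[\theta]}$ does not depend on $\theta$.
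\end{Proof}

\subsection{Decodability}\label{sec-decode}

For $0\leq j\leq r$, let $\Phi_j$ be the square matrix of the system (\ref{aligned}). It maps $(u,w_1,\cdots,w_P)$, where $u$ has $b_j$ entries and each $w_p$ has $b_{j+1}$ entries, to the vector with coordinates
\begin{align}\label{Phi}
(-1)^{|I|}\bg_j(\beta,I)\,u+\sum_{p\in I}\epsilon(p,I)\,\bg_{j+1}(\beta,I\setminus\{p\})\,w_p,\qquad(\beta,I)\in\cl_j
\end{align}

For $P=1$, any MDS matrices make $\Phi_j$ invertible. Indeed, $b_j=\sigma\alpha_j$ in this case. The $b_j$ equations with $I=\emptyset$ determine $u$. After $u$ is canceled, the $b_{j+1}$ equations with $I=\{1\}$ determine $w_1$. This is the decoding order of \cite{BU}.

For $P\geq2$, there are too few equations with $I=\emptyset$, and we need the following known result. For a linear space $\cb$ of $n\times n$ matrices and a subspace $V$, let $\cb(V)$ be the span of all $Bv$ with $B\in\cb$ and $v\in V$.

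\begin{lemma}[Blow-ups of matrix spaces {\cite[Theorem~1.5]{IQS}}]\label{lem-blowup}
Let $\cb$ be the span of $n\times n$ matrices $B_1,\cdots,B_m$ over an infinite field of any characteristic. If $\dim\cb(V)\geq\dim V$ for every subspace $V$, then there are an integer $d\geq1$ and $d\times d$ matrices $Y_1,\cdots,Y_m$ such that $\sum_iB_i\otimes Y_i$ is invertible.
\end{lemma}

By taking block-diagonal copies of the $Y_i$, the conclusion also holds for all multiples of $d$.

\begin{lemma}[Joint decoding]\label{lem-decode}
For a suitable $\alpha_0$, there are MDS matrices $\bG_0,\cdots,\bG_{r+1}$ over a finite extension of $\F_q$ for which $\Phi_0,\cdots,\Phi_r$ are all invertible.
\end{lemma}
\begin{Proof}
We work over the algebraic closure $\overline\F_q$, starting from any admissible $\alpha_0$. Fix $j$. The matrix $\Phi_j$ is linear in the entries of $(\bG_j,\bG_{j+1})$. As these entries vary freely, $\Phi_j$ ranges over a linear space $\cb$. We verify the hypothesis of Lemma~\ref{lem-blowup} for a subspace $V$.

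Suppose first that $V$ contains a vector with $u\neq0$. Set $\bG_{j+1}=0$ and vary $\bG_j$. The image of this vector under (\ref{Phi}) then takes every value. Hence $\dim\cb(V)=\sigma b_j\geq\dim V$.

Suppose now that $u=0$ throughout $V$. View each element of $V$ as the $b_{j+1}\times P$ matrix with columns $w_1,\cdots,w_P$. Let $Z\subseteq\overline\F_q^{\,P}$ be the span of all rows of all these matrices, and let $s=\dim Z$. Then $\dim V\leq sb_{j+1}$. For a block $\beta$ of order $j+i$ with $1\leq i\leq P$, identify the coordinates $(\beta,I)$, $|I|=i$, with the standard basis $e_I$ of the $i$th exterior power $\Lambda^i$ of $\overline\F_q^{\,P}$. Take $I'\subseteq[P]$ with $|I'|=i-1$. Let $\bg_{j+1}(\beta,I')$ be a unit vector, and let all other rows of $\bG_j$ and $\bG_{j+1}$ be zero. Then (\ref{Phi}) equals $\zeta\wedge e_{I'}$ on the coordinates of $\beta$ and is zero elsewhere, where $\zeta$ is the row of $(w_1,\cdots,w_P)$ selected by the unit vector. Therefore, $\cb(V)$ contains a copy of $Z\wedge\Lambda^{i-1}$ supported on the coordinates of $\beta$. Extending a basis of $Z$ to a basis of $\overline\F_q^{\,P}$ shows that this space has dimension $\binom Pi-\binom{P-s}{i}$. Summing over the blocks,
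\begin{align}
\dim\cb(V)&\geq\sum_{i=0}^P\sigma\alpha_{j+i}\left[\binom Pi-\binom{P-s}i\right]\\
&=\sigma b_j\left(1-(1+z)^{-s}\right)\\
\label{bern}&\geq\sigma b_j\,\frac{sz}{1+sz}\\
\label{sleP}&\geq szb_j=sb_{j+1}\geq\dim V
\end{align}
where (\ref{bern}) follows from $(1+z)^s\geq1+sz$, and (\ref{sleP}) follows from $1+sz\leq1+Pz=\sigma$.

Lemma~\ref{lem-blowup} now gives an integer $d_j$ for each $j$. Let $d$ be a common multiple of these integers, and replace $\alpha_0$ by $d\alpha_0$. This replaces every block by $d$ copies and every $b_j$ by $db_j$. In (\ref{Phi}), it amounts to replacing each entry of $\bG_j$ and $\bG_{j+1}$ by an arbitrary $d\times d$ matrix, which is exactly the operation in Lemma~\ref{lem-blowup}. Hence, for the new $\alpha_0$, each $\det\Phi_j$ is a nonzero polynomial in the entries of $\bG_0,\cdots,\bG_{r+1}$. Each maximal minor of each $\bG_j$ is also a nonzero polynomial. The product of all these polynomials is nonzero at some point over $\overline\F_q$, and the coordinates of that point lie in a finite extension of $\F_q$.
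\end{Proof}

\subsection{Calculation of the Achievable Rate}

The uncompressed answers may be linearly dependent. We remove the dependence by matrices that do not depend on the demand. A generic choice of this kind is also made in \cite{SJ-MDS}.

\begin{lemma}[Compression]\label{lem-compress}
For a suitable finite field $\K$, there are matrices $\Gamma_1,\cdots,\Gamma_N$ with at most
\begin{align}\label{rankbound}
P\ell+\sum_{j=1}^r\binom rjb_j
\end{align}
rows in total, such that the compressed answers determine every $a_\beta$, for every $\theta$ and every $\bX$.
\end{lemma}
\begin{Proof}
Let $\omega$ be the concatenation of $\bX\tW_1,\cdots,\bX\tW_M$. By (\ref{aligned}), the values $a_\beta(\theta_S)$ for the blocks sent to database $n$ form a vector $\bB_n\omega$, where $\bB_n$ depends on neither $\theta$ nor $\bX$. Let $\bB$ be the stack of $\bB_1,\cdots,\bB_N$, and let $\rho$ be its rank. All entries of $\bB\omega$ are linear functions of the vectors $\bX\tW_p$, $p\in[P]$, and $U_J$, $J\neq\emptyset$. Hence $\rho$ is at most (\ref{rankbound}). Select $\rho$ independent rows of $\bB$, and let $\rho_n$ of them belong to $\bB_n$.

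The uncompressed answer of database $n$ is $\Pi_{n,\theta}\bB_n\omega$, where $\Pi_{n,\theta}$ is the invertible matrix that passes to the standard basis. Let $\Gamma_n$ have $\rho_n$ rows of indeterminates. For a fixed $\theta$, the stack of the matrices $\Gamma_n\Pi_{n,\theta}\bB_n$ has a $\rho\times\rho$ minor that is a nonzero polynomial, because $\Gamma_n\Pi_{n,\theta}$ can be made to pick out the selected rows. There are finitely many demands. Thus, one choice of $\Gamma_1,\cdots,\Gamma_N$ over a finite extension makes all of these minors nonzero. Let $\K$ contain the entries of all $\Gamma_n$ and $\bG_j$. For every $\theta$, the compressed stack has rank $\rho$, so it has the same row space as $\bB$. Therefore, the user can compute $\bB\omega$.
\end{Proof}

All answers are $\F_q$-linear in the messages. From (\ref{length}) and (\ref{rankbound}),
\begin{align}
\frac DL\leq P+\frac{\alpha_0(1+z)^P\left((1+z)^r-1\right)}{\alpha_0z(1+z)^M}=P+\frac{1-\lambda^r}{z}=P+\Delta
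\end{align}
Hence $C_{\rm lin}\geq R^*$.

For $P=1$, the scheme is explicit and needs neither Lemma~\ref{lem-blowup} nor compression, since the uncompressed download is already $\sum_{k=1}^M\binom Mk\sigma\alpha_k=\sigma\alpha_0(\sigma^M-1)=(1+\Delta)\ell$. The blocks of orders $0$ and $M+1$ can then be deleted, together with $\bG_0$, so that integrality is needed only for $1\leq k\leq M$. If any $T<N$ databases may collude, we can give each database $T^{M-k}(N-T)^{k-1}$ blocks of order $k$. These are the multiplicities of \cite{BU} with $K$ replaced by $T$. Then $\ell=N^M$, and each $\bG_j$ has at most $N^M$ rows, so Vandermonde matrices suffice when $|\K|\geq N^M$.

\section{Examples}

\subsection{One Combination with $N=3$, $T=2$, $M=3$}

Each database receives $4$, $2$ and $1$ blocks of orders $1$, $2$ and $3$, respectively, and $\ell=27$. The submatrices $\bX_\emptyset,\bX_2,\bX_3,\bX_{23}$ have $12,6,6,3$ rows. The MDS matrices $\bG_1,\bG_2,\bG_3$ have sizes $18\times12$, $9\times6$ and $3\times3$. Table~\ref{tab1} shows one block of each order in the basis of the user, with $(a,b,c)=(\tW_1,\tW_2,\tW_3)$. The vectors $\bg,\bh,\mathbf f$ are rows of $\bG_1,\bG_2,\bG_3$, and different blocks use different rows.

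\begin{table}[h]
\centering
\caption{Blocks for $N=3$, $T=2$, $M=3$ and $P=1$.}
\label{tab1}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|}
\hline
order & per database & query & response\\ \hline
1 & 4 & $\varphi=\bg\bX_\emptyset$ & $\bg\bX_\emptyset a,\ \ \bg\bX_\emptyset b,\ \ \bg\bX_\emptyset c$\\ \hline
 & & $\varphi(\theta_1)=\bg\bX_\emptyset$ & $\bh\bX_2a-\bg\bX_\emptyset b$\\
2 & 2 & $\varphi(\theta_2)=\bh\bX_2$ & $\bh\bX_3a-\bg\bX_\emptyset c$\\
 & & $\varphi(\theta_3)=\bh\bX_3$ & $\bh(\bX_3b-\bX_2c)$\\ \hline
 & & $\varphi(\theta_1,\theta_2)=\bh\bX_2$ & \\
3 & 1 & $\varphi(\theta_1,\theta_3)=\bh\bX_3$ & $\mathbf f\bX_{23}a-\bh(\bX_3b-\bX_2c)$\\
 & & $\varphi(\theta_2,\theta_3)=\mathbf f\bX_{23}$ & \\ \hline
\end{tabular}
\end{table}

The $12$ blocks of order $1$ give $\bX_\emptyset a$, $\bX_\emptyset b$ and $\bX_\emptyset c$. The $6$ blocks of order $2$ then give $\bX_2a$, $\bX_3a$ and the aligned sum $\bX_3b-\bX_2c$. Canceling this sum from the $3$ blocks of order $3$ gives $\bX_{23}a$. Any two databases see $2(4+6+3)=26$ uniformly random linearly independent rows, in whichever basis the maps are written. Each database returns $12+6+1=19$ symbols. The rate is $\frac{27}{57}=\frac9{19}=(1+\frac23+\frac49)^{-1}$, compared with $1-\frac TN=\frac13$.

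\subsection{Two Combinations with $N=2$, $T=1$, $M=3$}

Here $\sigma=2$, $z=\frac12$ and $\lambda=\frac23$. Up to the common scaling in Lemma~\ref{lem-decode}, each database receives $8$, $4$ and $2$ blocks of orders $1$, $2$ and $3$, with $b_1=18$, $b_2=9$ and $\ell=27$. The $76$ uncompressed symbols are functions of $54$ desired symbols and the $18$ symbols of $U_{\{3\}}$. They are compressed to $72$ symbols, and the rate is $\frac34$ for every list. The scheme proposed in \cite{Gholami} has rate $\frac{17}{23}$ for a list of five combinations. Retrieval of two out of three messages has capacity $\frac45$ \cite{BU-multi}. By (\ref{main-b}), no linear scheme for the full list reaches $\frac45$ when $q\geq9$.

\section{Converse Proof}

\subsection{Notations and Preliminaries}

Let $r=M-P$, and let $x$ be the optimal fractional cover in (\ref{sigma}). We use the fractional form of Shearer's inequality, see \cite{MT}: for discrete random variables $A_1,\cdots,A_N,Y$,
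\begin{align}\label{shearer}
H(A_{1:N}|Y)\leq\sum_\ct x_\ct H(A_\ct|Y)
\end{align}
Let $\bA_1,\cdots,\bA_N$ be linear maps on a common finite vector space. Write $\bA_\ct=(\bA_n)_{n\in\ct}$ and $\bA=\bA_{[N]}$. Applying (\ref{shearer}) to the images of a uniform element of a subspace $V$ gives
\begin{align}\label{shearer-rank}
\dim\bA(V)\leq\sum_\ct x_\ct\dim\bA_\ct(V)
\end{align}

\subsection{Converse Proof for Arbitrary Schemes}

The next lemma is the standard retrieval converse, in the form obtained by combining the arguments of \cite{SJ-TPIR,YLK,BU-multi}. We include its proof for completeness.

\begin{lemma}[Retrieval bound]\label{lem-retrieval}
Write $\frac rP=t+f$, where $t$ is an integer and $0\leq f<1$. Every scheme satisfies
\begin{align}\label{retrieval}
\frac{D}{PL}\geq1+\frac1\sigma+\cdots+\frac1{\sigma^t}+\frac f{\sigma^{t+1}}
\end{align}
\end{lemma}
\begin{Proof}
The list contains a basis. The corresponding combinations are independent and uniform, and they determine the messages, so we rename them $W_1,\cdots,W_M$. Let $m_i=\min(iP,M)$. For $1\leq i\leq\lceil M/P\rceil$, let the superscript $[i]$ refer to the demand $W_{m_i-P+1},\cdots,W_{m_i}$. By (\ref{reliability}),
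\begin{align}\label{hi}
h_i\triangleq H(A_{1:N}^{[i]}|W_{1:m_{i-1}},Q_{1:N}^{[i]})=(m_i-m_{i-1})L+H(A_{1:N}^{[i]}|W_{1:m_i},Q_{1:N}^{[i]})
\end{align}
For $i<\lceil M/P\rceil$, we have
\begin{align}
\label{c1}\sigma H(A_{1:N}^{[i]}|W_{1:m_i},Q_{1:N}^{[i]})&\geq\sum_\ct x_\ct H(A_\ct^{[i]}|W_{1:m_i},Q_\ct^{[i]})\\
\label{c2}&=\sum_\ct x_\ct H(A_\ct^{[i+1]}|W_{1:m_i},Q_\ct^{[i+1]})\\
\label{c3}&\geq h_{i+1}
\end{align}
where (\ref{c1}) follows from $\sum_\ct x_\ct=\sigma$, (\ref{c2}) from (\ref{privacy}), and (\ref{c3}) from (\ref{shearer}). In (\ref{c1}) and (\ref{c3}) we also use that, given $Q_\ct$, the other queries are independent of $(A_\ct,W_{1:M})$. Thus $h_i\geq(m_i-m_{i-1})L+h_{i+1}/\sigma$. Iterating from $D\geq h_1$, and using (\ref{hi}) for the last term, gives (\ref{retrieval}).
\end{Proof}

For $P=1$, we have $t=M-1$ and $f=0$, so (\ref{retrieval}) matches the achievable rate. This proves Theorem~\ref{thm1}. For general $P$, Appendix~\ref{appA} deduces $C\leq\frac54R^*$ from (\ref{retrieval}), which completes the proof of (\ref{main-a}).

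\subsection{Converse Proof for Linear Schemes}

For linear maps $B_0,B_1$ from $\F_q^L$ to a common space, define
\begin{align}
\delta(B_0,B_1)=\dim\big(B_1(\ker B_0)+\operatorname{im}B_0\big)-\dim\operatorname{im}B_0
\end{align}
A classical observation, going back to \cite{Flanders}, is that $\delta(B_0,B_1)=0$ if $B_0$ has maximal rank in the span of $B_0,B_1$ and the field is large compared with $L$. In our problem $L$ is unbounded for a fixed $q$, so we need an averaged version.

\begin{lemma}[Rank drops of a pencil]\label{lem-pencil}
For all $B_0,B_1$ as above,
\begin{align}
\sum_{t\in\F_q}\delta(B_0+tB_1,B_1)\leq L
\end{align}
\end{lemma}
\begin{Proof}
Let $g\leq L$ be the rank of $B_0+\tau B_1$ over the rational function field $\F_q(\tau)$. Let $F(\tau)$ be a nonzero $g\times g$ minor, so that $\deg F\leq g$. Fix $t\in\F_q$, let $k$ be the rank of $B_0+tB_1$, and let $\delta=\delta(B_0+tB_1,B_1)$.

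Choose bases in which $B_0+tB_1$ has a $k\times k$ identity in its upper left corner and zeros elsewhere. The complementary lower right block of $B_1$ has rank $\delta$. Pick an invertible $\delta\times\delta$ submatrix $Y$ of this block. Consider the minor of $B_0+\tau B_1$ on the first $k$ rows and columns together with those of $Y$. Its last $\delta$ rows are divisible by $\tau-t$. Dividing them by $\tau-t$ and setting $\tau=t$ leaves $\det Y\neq0$. Hence $g\geq k+\delta$.

On the other hand, the submatrix defining $F$ has rank at most $k$ at $\tau=t$. After invertible row operations over $\F_q$, at least $g-k$ of its rows are divisible by $\tau-t$. Thus $F$ vanishes at $t$ to order at least $g-k\geq\delta$. The sum of these orders over $t$ is at most $\deg F\leq L$.
\end{Proof}

Consider now a linear scheme for the full list. We view the messages as an element of $\F_q^M\otimes\F_q^L$, so that $W(c)=(c\cdot v)s$ when the data equal $v\otimes s$. Draw a uniformly random ordered basis $v_1,\cdots,v_M$ of $\F_q^M$. Run the scheme on the demand formed by the last $P$ vectors of the dual basis, and let $\bA_n$ be the random linear map that database $n$ applies to the data. Define
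\begin{align}
Z_j=\operatorname{span}(v_1,\cdots,v_j)\otimes\F_q^L,\qquad \eta_j=\dim\bA(Z_j),\qquad 0\leq j\leq r
\end{align}
The desired combinations all vanish exactly on $Z_r$. Therefore, (\ref{reliability}) gives, with probability one,
\begin{align}\label{kernel}
\ker\bA\subseteq Z_r
\end{align}
By (\ref{privacy}), for each colluding set $\ct$, the map $\bA_\ct$ is independent of $(v_1,\cdots,v_M)$. The number $\eta_j$ measures the interference caused by $j$ undesired directions.

\begin{lemma}[Interference lower bound]\label{lem-induction}
For $1\leq j\leq r$,
\begin{align}\label{induction}
\E[\eta_j]\geq\lambda\left(\Big(1-\frac\sigma q\Big)L+\E[\eta_{j-1}]\right)
\end{align}
\end{lemma}
\begin{Proof}
Define the subspaces
\begin{align}
S&=\{s\in\F_q^L:\ \bA(v_j\otimes s)\in\bA(Z_{j-1})\}\\
V&=Z_j\oplus\big(\operatorname{span}(v_{r+1},\cdots,v_M)\otimes S\big)
\end{align}
The space $S$ is the kernel of a surjection from $\F_q^L$ onto $\bA(Z_j)/\bA(Z_{j-1})$. Hence $\dim S=L-\eta_j+\eta_{j-1}$. By (\ref{kernel}), $V\cap\ker\bA\subseteq V\cap Z_r=Z_j$, and therefore
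\begin{align}\label{global}
\dim\bA(V)=\eta_j+P(L-\eta_j+\eta_{j-1})
\end{align}

Next, we bound the dimension seen by a colluding set $\ct$. For $v\in\F_q^M$, let $B_\ct(v)$ be the map $s\mapsto\bA_\ct(v\otimes s)$, with values taken modulo $\bA_\ct(Z_{j-1})$. It is linear in $v$, and $S\subseteq\ker B_\ct(v_j)$. For $r<p\leq M$, let $\delta_{\ct,p}=\delta(B_\ct(v_j),B_\ct(v_p))$. The image of $B_\ct(v_j)$ is $\bA_\ct(Z_j)/\bA_\ct(Z_{j-1})$. Thus $\bA_\ct(v_p\otimes S)$ adds at most $\delta_{\ct,p}$ dimensions to $\bA_\ct(Z_j)$, and
\begin{align}\label{local}
\dim\bA_\ct(V)\leq\dim\bA_\ct(Z_j)+\sum_{p=r+1}^M\delta_{\ct,p}\leq\eta_j+\sum_{p=r+1}^M\delta_{\ct,p}
\end{align}

The variable $\delta_{\ct,p}$ is a function of $\bA_\ct$ and the basis alone, and these two are independent. For each $t\in\F_q$, replacing $v_j$ by $v_j+tv_p$ preserves the uniform distribution of the basis, and leaves $Z_{j-1}$ and $v_p$ unchanged. Averaging over $t$ and applying Lemma~\ref{lem-pencil},
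\begin{align}\label{defect}
\E[\delta_{\ct,p}]=\frac1q\,\E\Big[\sum_{t\in\F_q}\delta\big(B_\ct(v_j)+tB_\ct(v_p),B_\ct(v_p)\big)\Big]\leq\frac Lq
\end{align}
Consequently,
\begin{align}
\label{d1}\E[\eta_j]+P\big(L-\E[\eta_j]+\E[\eta_{j-1}]\big)&\leq\sum_\ct x_\ct\,\E[\dim\bA_\ct(V)]\\
\label{d2}&\leq\sigma\left(\E[\eta_j]+\frac{PL}q\right)
\end{align}
where (\ref{d1}) follows from (\ref{global}) and (\ref{shearer-rank}), and (\ref{d2}) follows from (\ref{local}) and (\ref{defect}). Rearranging, with $\lambda=\frac P{P+\sigma-1}$, gives (\ref{induction}).
\end{Proof}

Since $\eta_0=0$, induction on $j$ gives $\E[\eta_r]\geq(1-\frac\sigma q)(\lambda+\cdots+\lambda^r)L$. The total length of the answers is at least the rank of $\bA$, which equals $PL+\eta_r$ by (\ref{kernel}). Hence,
\begin{align}
R=\frac{PL}{D}\leq\frac{PL}{PL+\E[\eta_r]}\leq\frac{P}{P+\left(1-\frac\sigma q\right)\Delta}
\end{align}
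This proves (\ref{main-b}) and completes the proof of Theorem~\ref{thm2}.

\section{Conclusions}

We determined the capacity of privately computing one linear combination from replicated databases under an arbitrary collusion pattern. It equals the corresponding PIR capacity over every field. For $P$ combinations, we showed that linear schemes need $P+\lambda+\cdots+\lambda^{M-P}$ message lengths of download in the large-field limit, when all combinations may be requested, and that this download suffices over every field. The scheme applies the decoding of aligned interference from \cite{BU} to queries whose distribution is invariant under a change of basis. Two questions remain open for $P\geq2$: the exact linear capacity over a fixed field, and whether nonlinear schemes can do better. By (\ref{main-a}), neither can improve on $R^*$ by more than a factor of $\frac54$.

\appendix

\section{Proof of the Last Inequality in (\ref{main-a})}\label{appA}

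If $\sigma=1$ or $r=0$, then (\ref{retrieval}) gives $C\leq\frac PM=R^*$. Otherwise, let $a=\sigma-1$, $v=\frac{ar}{\sigma P}$ and $\tau=e^{-v}$. Since $\frac1\sigma=1-\frac a\sigma\leq e^{-a/\sigma}$ and $1-\frac{fa}\sigma\leq e^{-fa/\sigma}$, (\ref{retrieval}) gives
\begin{align}
\frac1C\geq\frac1a\left(\sigma-\sigma^{-t}\Big(1-\frac{fa}\sigma\Big)\right)\geq\frac{\sigma-\tau}a
\end{align}
Also, $\lambda^r=(1+\frac aP)^{-r}\geq e^{-ar/P}=\tau^\sigma$, so that $\frac1{R^*}=\frac{\sigma-\lambda^r}a\leq\frac{\sigma-\tau^\sigma}a$. With $w=v\tau$,
\begin{align}
\frac C{R^*}-1&\leq\frac{\tau(1-e^{-av})}{a+1-\tau}\\
\label{a1}&\leq\frac{2aw}{(2+av)(a+1-\tau)}\\
\label{a2}&\leq\frac{2w}{\big(\sqrt2+\sqrt{v(1-\tau)}\big)^2}\\
\label{a3}&\leq\frac{2w}{(\sqrt2+w)^2}
\end{align}
where (\ref{a1}) follows from $1-e^{-s}\leq\frac{2s}{2+s}$ for $s\geq0$, (\ref{a2}) from the Cauchy--Schwarz inequality, and (\ref{a3}) from $v\geq w$ and $1-\tau\geq w$. The last expression increases on $[0,\sqrt2]$, and $w=ve^{-v}\leq\frac1e$. Its value at $\frac1e$ is less than $0.232<\frac14$.

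\section{Comparison with the Scheme of \cite{Gholami}}\label{appB}

Let $T=1$, $N\geq2$ and $2\leq P<M$. Put $n=|\cf|-P$, $r=M-P$ and $z=\frac{N-1}P$. The scheme proposed in \cite{Gholami} uses numbers $\gamma_i$ with $\gamma_{n+1}>0$, $\gamma_i=0$ for $i>n+1$, and
\begin{align}\label{stages}
(N-1)\gamma_i=\sum_{m=1}^P\binom Pm\gamma_{i+m},\qquad1\leq i\leq n
\end{align}
With $s_t=\sum_{i\geq1}\gamma_i\binom t{i-1}$, its rate is $P/(P+\Delta')$, where
\begin{align}
\Delta'=\frac1{s_n}\sum_{i\geq1}\gamma_i\left[\binom ni-\binom{n-r}i\right]=\frac{s_{n-1}+\cdots+s_{n-r}}{s_n}
\end{align}
By (\ref{stages}), $\gamma_{i+1}\leq z\gamma_i$ for $1\leq i\leq n$. Hence $s_{t+1}-s_t=\sum_{i=1}^{t+1}\gamma_{i+1}\binom t{i-1}\leq zs_t$ for $0\leq t<n$. It follows that $s_{n-i}\geq\lambda^is_n$, and so $\Delta'\geq\Delta$. If $n\geq2$, then $\gamma_3>0$, so that $\gamma_2<z\gamma_1$ and $\Delta'>\Delta$.

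\end{document}
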